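\documentclass[a4paper,12pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nset}{\mathbf N}
\newcommand{\Zset}{\mathbf Z}
\newcommand{\Rset}{\mathbf R}
\newcommand{\Cset}{\mathbf C}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\JX}{\textsc{jx}}
\DeclareMathOperator{\CM}{\textsc{cm}}
\DeclareMathOperator{\DR}{\textsc{dr}}

\title{Differential recursion and\\analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moore asserted that his real ``primitive recursive'' functions are all differentially algebraic. Kawamura refuted this by a reduction to H\"older's theorem on the gamma function. We give a short direct refutation. The function $\int_0^x e^{xt}\tanh t\dd t$ is real primitive recursive. Continuing it around the poles of $\tanh$ adds exponentials to it, and a Vandermonde determinant shows that no algebraic differential equation can hold for all the resulting branches. This counterexample is moreover unary and total.
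\end{abstract}

\section{Introduction}

In analog computation, real quantities evolve in continuous time. The classical model is Shannon's \emph{General Purpose Analog Computer} (GPAC)~\cite{shannon}. Up to passing to subintervals, the functions it generates are the \emph{differentially algebraic} ones, those that satisfy a polynomial relation with their own derivatives~\cite{pourel,lipshitz}.

Moore~\cite{moore} proposed a recursion theory for such computation, in which solving a differential equation takes the place of primitive recursion. He connected the resulting \emph{real primitive recursive} functions to Shannon's model by the following assertion~\cite[Proposition~9]{moore}.

\begin{claim}\label{claim}
Every real primitive recursive function is differentially algebraic.
\end{claim}

Kawamura~\cite{kawamura} made the definition of the class precise and proved that Claim~\ref{claim} is false, even under his restrictive reading. His counterexample is
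\begin{equation}\label{eq:gamma}
 \check\varGamma(R,x)=\int_{1/R}^{R}t^{x-1}e^{-t}\dd t
 \qquad(R,x>0),
\end{equation}
and his proof has three parts. First, if $\check\varGamma$ were differentially algebraic, a single differential equation in $x$ would hold for all $R$. This rests on the Baire Category Theorem and, for equations with real coefficients, on a theorem of Ritt and Gourin~\cite{ritt}. Second, the equation would pass to Euler's gamma function as $R\to\infty$. Third, H\"older's theorem~\cite{hoelder} says that the gamma function satisfies no such equation.

We refute Claim~\ref{claim}, for the same class, without any of these three steps. Our counterexample is
\begin{equation}\label{eq:phi}
 \varphi(x)=\int_0^x e^{xt}\tanh t\dd t
 \qquad(x\in\Rset).
\end{equation}
Section~\ref{sec:da} shows by linear algebra that an algebraic differential equation cannot survive the addition of too many exponentials to a solution. Section~\ref{sec:pr} builds $\varphi$ by Moore's operators and shows that analytic continuation adds just such exponentials to it. Section~\ref{sec:related} discusses variants of the class and earlier methods. The only results of analysis that we quote are three textbook theorems, stated in the appendix.

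\paragraph{Notation}
The symbols $\Nset$, $\Zset$, $\Rset$, $\Cset$ have their usual meanings, with $0\in\Nset$. The $j$th derivative of $f$ is $\D^jf$. For a polynomial $P\in\Cset[X,Y_0,\dots,Y_n]$ and an analytic function $f$ of one real or complex variable, $P[f]$ is the analytic function
\[
 P[f](z)=P\bigl(z,f(z),\D^1f(z),\dots,\D^nf(z)\bigr).
\]

\section{Differentially algebraic functions}\label{sec:da}

Since our counterexample is unary and total, we need the definition only in that case.

\begin{definition}\label{def:da}
An analytic function $f\colon\Rset\to\Rset$ is \emph{differentially algebraic} if $P[f]$ vanishes on some nonempty open interval for some $n\in\Nset$ and some nonzero $P\in\Cset[X,Y_0,\dots,Y_n]$.
\end{definition}

A function that fails this definition fails each of the seven conditions by which Kawamura defines the notion~\cite[Theorem~3]{kawamura}, and we do not need their equivalence to see it. Six of the conditions supply an equation on an interval outright. The remaining one, (iv), asks that each $x\in\Rset$ be a zero of $P[f]$ for some nonzero integer polynomial $P$ depending on $x$. There are only countably many such polynomials, so one $P[f]$ then has uncountably many zeros and vanishes by the Identity Theorem~\ref{thm:identity}.

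\begin{lemma}\label{lem:vandermonde}
Let $P\in\Cset[X,Y_0,\dots,Y_n]$, let $a_0,\dots,a_n\in\Cset$ be distinct, and let $f$ be analytic on an open disc $U\subseteq\Cset$. For $m=(m_0,\dots,m_n)\in\Cset^{n+1}$ put
\[
 f_m(z)=f(z)+2\pi\ii\sum_{k=0}^n m_ke^{a_kz}.
\]
If $P[f_m]=0$ on $U$ for every $m\in\Nset^{n+1}$, then $P=0$.
\end{lemma}

\begin{proof}
Fix $z\in U$. The map
\[
 L\colon\Cset^{n+1}\to\Cset^{n+1},\qquad
 L(m)=\bigl(f_m(z),\D^1f_m(z),\dots,\D^nf_m(z)\bigr),
\]
is affine. Its linear part is the Vandermonde matrix $(a_k^{\,j})_{j,k=0}^n$ with column $k$ multiplied by $2\pi\ii e^{a_kz}\neq0$, so $L$ is onto. The polynomial $m\mapsto P(z,L(m))$ vanishes on $\Nset^{n+1}$ and therefore, taking one variable at a time, on $\Cset^{n+1}$. Thus $P$ vanishes on the open set $U\times\Cset^{n+1}$, and $P=0$.
\end{proof}

\section{Real primitive recursive functions}\label{sec:pr}

Section~\ref{sec:operators} recalls the class, in the formulation of~\cite[Section~3]{kawamura}, and checks that it contains $\varphi$. Section~\ref{sec:counterexample} completes the refutation.

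\subsection{The three operators}\label{sec:operators}

The \emph{juxtaposition} $\JX(g_0,\dots,g_{n-1})$ maps $x$ to $(g_0(x),\dots,g_{n-1}(x))$, and the \emph{composition} $\CM(f,g)$ maps $x$ to $f(g(x))$. Each is defined where all the values involved are defined. For partial functions $f$ from $\Rset^m$ to $\Rset^n$ and $g$ from $\Rset^{m+1+n}$ to $\Rset^n$, the \emph{differential recursion} $\DR(f,g)$ maps $(v,t)$ to $h(t)$, where $h$ solves
\begin{equation}\label{eq:dr}
 h(t)=f(v)+\int_0^t g\bigl(v,\tau,h(\tau)\bigr)\dd\tau
\end{equation}
on the largest interval containing $0$ on which a solution exists and is unique.

\begin{definition}
A function is \emph{real primitive recursive} if it can be obtained from the nullary constants $0$, $1$, $-1$ by finitely many applications of $\JX$, $\CM$ and $\DR$.
\end{definition}

In general the domain of $\DR(f,g)$ must be specified with care~\cite[Definition~9]{kawamura}. We apply $\DR$ only when $f$ and $g$ are total and smooth and \eqref{eq:dr} has a solution on all of $\Rset$ for every $v$. By the Uniqueness Theorem~\ref{thm:uniqueness}, any other solution is then a restriction of this one, so $\DR(f,g)$ is total.

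\begin{lemma}\label{lem:pr}
The total function $\varphi$ of \eqref{eq:phi} is real primitive recursive.
\end{lemma}

\begin{proof}
We begin as in \cite[Lemma~11]{kawamura}. Composing the nullary constants with the empty juxtaposition $\Rset^m\to\Rset^0$ gives the constants $0$, $1$, $-1$ of every arity. The identities $\DR(0,1)(v,t)=t$ and $\DR(p,0)(v,t)=p(v)$ give all projections, by induction on the arity. With projections, $\JX$ and $\CM$ we may substitute functions and variables freely. Each of the following is now one application of $\DR$ to functions already available:
\begin{gather*}
 v+t=v+\int_0^t1\dd\tau,
 \qquad
 v\cdot t=\int_0^t v\dd\tau,
 \qquad
 e^t=1+\int_0^te^\tau\dd\tau,
 \\
 \tanh t=\int_0^t\bigl(1-\tanh^2\tau\bigr)\dd\tau,
 \qquad
 \varPhi(v,t)=\int_0^te^{v\tau}\tanh\tau\dd\tau.
\end{gather*}
Finally, $\varphi(x)=\varPhi(x,x)$.
\end{proof}

\subsection{A unary function that is not differentially algebraic}\label{sec:counterexample}

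The poles of $\tanh=(\D^1\cosh)/\cosh$ are the points $a_k=(k+\frac12)\pi\ii$, $k\in\Zset$. They are simple and have residue $1$. By a \emph{path} we mean a polygonal path in $\Cset$ that starts at $0$ and avoids these poles. For a path $\gamma$ ending at $w$, let $U_w$ be the largest open disc centered at $w$ that contains no pole, and put
\begin{equation}\label{eq:branch}
 \varphi_\gamma(z)=\int_\gamma e^{zt}\tanh t\dd t+\int_{[w,z]}e^{zt}\tanh t\dd t
 \qquad(z\in U_w).
\end{equation}
This function is analytic: parametrize the segment $[w,z]$ by $t=w+s(z-w)$, $0\le s\le1$, and differentiate under the integral signs. For real $w$ and $\gamma=[0,w]$ it agrees with $\varphi$ on $U_w\cap\Rset$, so $\varphi$ is analytic on $\Rset$. We write $\varphi_0$ for the function on $U_0$ given by the constant path.

\begin{theorem}\label{thm:main}
The real primitive recursive function $\varphi$ is not differentially algebraic. Hence Claim~\ref{claim} is false.
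\end{theorem}

\begin{proof}
Let $P\in\Cset[X,Y_0,\dots,Y_n]$ be such that $P[\varphi]$ vanishes on a nonempty open interval. By the Identity Theorem~\ref{thm:identity}, $P[\varphi]=0$ on $\Rset$, and so $P[\varphi_0]=0$ on $U_0$.

The equation persists along every path. Indeed, let $\gamma$ end at $w$, and let $\gamma'$ extend it by a segment $[w,w']\subseteq U_w$. For $z\in U_w\cap U_{w'}$, the contours defining $\varphi_\gamma(z)$ and $\varphi_{\gamma'}(z)$ differ by a triangle in the pole-free disc $U_w$, so the two values agree. By the Identity Theorem, $P[\varphi_\gamma]=0$ therefore implies $P[\varphi_{\gamma'}]=0$. Any path is built by finitely many such extensions, because it keeps a positive distance from the poles. Hence $P[\varphi_\gamma]=0$ for all $\gamma$.

Now let $m\in\Nset^{n+1}$. Take a closed path $\gamma$ that winds $m_k$ times around $a_k$ for $k=0,\dots,n$, and around no other pole. The Residue Theorem~\ref{thm:residue} evaluates the first integral in \eqref{eq:branch} and gives
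\[
 \varphi_\gamma(z)=\varphi_0(z)+2\pi\ii\sum_{k=0}^n m_ke^{a_kz}
 \qquad(z\in U_0).
\]
All these functions satisfy the equation, so $P=0$ by Lemma~\ref{lem:vandermonde}.
\end{proof}

\section{Other classes and related work}\label{sec:related}

Nothing in this section is used in the proof above.

\subsection{Variants of the class}

The versions of composition and differential recursion compared in \cite{kawamura}, including Campagnolo's~\cite{campagnolo}, differ in how they treat undefined values. Every function in the proof of Lemma~\ref{lem:pr} is total and analytic. So Theorem~\ref{thm:main} holds for all these versions, and even if $\DR$ is allowed only when its result is total.

A function generated by the GPAC on an interval satisfies a nontrivial algebraic differential equation on some subinterval~\cite[Theorem~2]{lipshitz}. Thus the GPAC cannot generate $\varphi$ on any interval of positive length. Kawamura asks for a subclass of the real primitive recursive functions that is closely related to the differentially algebraic ones~\cite[Section~4.3]{kawamura}. Our example shows that requiring totality will not produce it.

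\subsection{Earlier methods}

The failure of Claim~\ref{claim} is Kawamura's theorem; what we contribute is the example $\varphi$ and its proof. We replace his function \eqref{eq:gamma} and prove nothing about it.

Passing from a truncated integral to its limit is an older device. Johnson, Reinhart and Rubel~\cite{johnson} used it for the gamma integral with generic endpoints. Katriel~\cite{katriel} used it to show that solutions of polynomial differential systems need not be differentially algebraic in their initial values, with a $p$-adic theorem of Sibuya and Sperber in the role of H\"older's. In these arguments, as in Kawamura's, a separate theorem supplies a limit function that is not differentially algebraic. Arreche~\cite{arreche} treats the incomplete gamma function by another route, the Galois theory of linear differential equations with parameters.

The principle behind our proof is classical: algebraic relations persist under analytic continuation, so a large monodromy group leaves room for few of them. It underlies Schlesinger's density theorem, and Mitschi and Singer~\cite{mitschi} develop it for equations with parameters. The integrand in \eqref{eq:phi} is chosen so that none of this theory is needed, since its infinitely many poles have plain exponentials as residues. The counting of integer polynomials after Definition~\ref{def:da}, which serves only to compare definitions, follows Ritt and Gourin~\cite{ritt} and Kawamura.

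\appendix

\section{Textbook results}

The \emph{Identity Theorem} and the \emph{Residue Theorem} can be found in \cite[Chapter~4]{ahlfors}. We need them only in one variable.

\begin{theorem}\label{thm:identity}
An analytic function on an open interval of $\Rset$, or on a connected open subset of $\Cset$, vanishes identically if its zeros accumulate at a point of its domain. In particular, it does so if it has uncountably many zeros.
\end{theorem}

\begin{theorem}\label{thm:residue}
Let $g$ be meromorphic on $\Cset$ and let $\gamma$ be a closed polygonal curve avoiding its poles. Then $\int_\gamma g(t)\dd t$ is $2\pi\ii$ times the sum, over the poles $a$, of the residue of $g$ at $a$ multiplied by the winding number of $\gamma$ around $a$. In particular, the integral is $0$ if $\gamma$ lies in a disc free of poles.
\end{theorem}

For the \emph{Uniqueness Theorem}, see \cite[Chapter~II]{hartman}.

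\begin{theorem}\label{thm:uniqueness}
If $g$ is total and continuously differentiable, then for each $v$, any two solutions of \eqref{eq:dr} on intervals containing $0$ agree wherever both are defined.
\end{theorem}

\end{document}
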